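\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ide}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[Alternating products of cycles]{On alternating products of cycles on Gushel--Mukai fourfolds and double EPW sextics}
\author{Claude}
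\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the motive of a very general Gushel--Mukai fourfold is, up to Tate twists, a direct summand of a sum of motives of elliptic surfaces. We deduce that long alternating products of homologically trivial $1$-cycles vanish on every Gushel--Mukai fourfold. As a consequence, Kimura's finiteness relation holds for $0$-cycles on every smooth double EPW sextic, and on infinitely many locally complete families of hyperk\"ahler varieties. Finite-dimensionality of the full motive is not proved.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex projective variety $X$, write $A^i(X)$ for the Chow groups with rational coefficients. Given cycles $a_1,\ldots,a_N$ on $X$, put
\[ a_1\wedge\cdots\wedge a_N:=\sum_{\tau\in\Sy_N}\sgn(\tau)\ a_{\tau(1)}\times\cdots\times a_{\tau(N)}\ \ \in\ A^\ast(X^N)\ .\]
When $X$ has no odd cohomology, Kimura's finite-dimensionality conjecture \cite{Kim} says that $\wedge^N h(X)=0$ for $N$ large. In particular, all such products should vanish. For $0$-cycles, a sharp form of this vanishing was conjectured earlier by Voisin \cite{V96}.

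Many results on Chow rings of hyperk\"ahler varieties take finite-dimensionality as input, and are therefore confined to special members of a family. For instance, Camere, Cattaneo and Laterveer \cite{CCL} treat a $10$-dimensional subfamily of the $20$-dimensional family of Lehn--Lehn--Sorger--van Straten eightfolds, and Laterveer \cite{Lat} treats a very special double EPW sextic. We know of no published proof of Kimura's conjecture for a locally complete family of $K3^{[n]}$-type.

This paper falls short of that conjecture. We prove its consequence for $0$-cycles, for the locally complete families attached to Gushel--Mukai (GM) fourfolds, and we reduce the conjecture itself for these families to the case of elliptic surfaces.

For a GM fourfold $Y$, let $t(Y)=(Y,\pi)$ be the summand of $h(Y)$ that carries the vanishing cohomology (Subsection \ref{ss:gm}). Its complement is a sum of Tate motives. Let $\gamma_N\in A^{4N}(Y^N\times Y^N)$ be the projector defining $\wedge^N t(Y)$. Kimura's conjecture for $Y$ is the assertion that $\gamma_N=0$ for some $N$.

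\begin{theorem}\label{main1}
Let $Y$ be a very general GM fourfold. There are elliptic surfaces $\Sigma_1,\ldots,\Sigma_r$ such that $t(Y)$ is a direct summand of $\bigoplus_j h^2(\Sigma_j)(-1)$.
\end{theorem}

\begin{theorem}\label{main2}
There is an integer $N$ with the following property. For every GM fourfold $Y$, the projector $\gamma_N$ is supported on $Z\times Y^N$, for some closed $Z\subset Y^N$ of codimension at least $N+1$. In particular,
\[ a_1\wedge\cdots\wedge a_N=0\ \ \ \hbox{in}\ A^{3N}(Y^N)\ \ \ \hbox{for all}\ a_1,\ldots,a_N\in A^3_{hom}(Y)\ .\]
\end{theorem}

Perry, Pertusi and Zhao \cite{PPZ} constructed hyperk\"ahler varieties as moduli spaces of stable objects in the Kuznetsov component $\mathcal Ku(Y)$. These form infinitely many locally complete families, of unbounded dimension.

\begin{theorem}\label{main3}
Let $Y$ be a GM fourfold, and let $X$ be a smooth projective connected moduli space of Bridgeland stable objects in $\mathcal Ku(Y)$, of dimension $2n$. Let $N$ be as in Theorem \ref{main2}, and let $M>\sum_{k=0}^{2n}(N-1)^k$. Then
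\[ z_1\wedge\cdots\wedge z_M=0\ \ \ \hbox{in}\ A_0(X^M)\ \ \ \hbox{for all}\ z_1,\ldots,z_M\in A_0(X)\ .\]
\end{theorem}

\begin{corollary}\label{cor1}
The conclusion of Theorem \ref{main3} holds for every fourfold of $K3^{[2]}$-type with a polarization of Beauville--Bogomolov square $2$. In particular, it holds for every smooth double EPW sextic.
\end{corollary}

\begin{corollary}\label{cor2}
If all complex elliptic surfaces have finite-dimensional motive, then so do all GM fourfolds.
\end{corollary}

The proof has two geometric steps. In Section \ref{s:ell} we treat $0$-cycles on an elliptic surface $\Sigma$. We encode a point of $\Sigma$ as a $2\times2$ matrix polynomial of degree one. Refactoring a product of such matrices gives a second way to permute $N$ points, and on $0$-cycles it differs from the usual one by the sign character. The corresponding quotient is fibred in Fano hypersurfaces. In Section \ref{s:epw} we find, in a general double EPW sextic, a surface that is swept out by elliptic curves and on which the symplectic form is non-zero.

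Several ingredients are borrowed. Refactorization of matrix polynomials is a standard source of Yang--Baxter maps \cite{Ves}, and our matrices are a variant of the whirls of \cite{LP}. The deformation argument is of the type introduced by Ran \cite{Ran}, and elliptic curves in hyperk\"ahler fourfolds were studied enumeratively in \cite{NO}. The passage from cohomology to Chow groups is Voisin's method of spread \cite{V13}, \cite{FLV}. The passage from $Y$ to $X$ follows \cite{MZ} and \cite{Bul}.

\begin{convention}
Varieties are over $\C$ unless stated otherwise. Chow groups and cohomology have rational coefficients. Motives are contravariant Chow motives. An \emph{elliptic surface} is a smooth projective surface with a morphism to a curve whose general fibre is a smooth connected curve of genus one. The Albanese kernel is denoted $A_0(\,\cdot\,)_{AJ}$. If an involution has been specified, $A_0(\,\cdot\,)^-$ denotes its $(-1)$-eigenspace.
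\end{convention}

\section{Preliminaries}

\subsection{Zero-cycles}\label{ss:zero}

For an irreducible variety $V$, we write $A_0(V)$ for the group of $0$-cycles of any smooth projective model of $V$. We use the following standard facts.

\begin{enumerate}
\item The group $A_0(V)$ is generated by the points of any dense open subset. It is covariant for rational maps to smooth projective varieties, and contravariant for dominant generically finite rational maps. For a finite group $G$ of birational automorphisms, $A_0(V/G)=A_0(V)^G$.
\item Let $f\colon V\dashrightarrow W$ be dominant, with rationally connected general fibre. Then $f_\ast\colon A_0(V)\to A_0(W)$ is injective. Indeed, a multisection provides a left inverse.
\item Let $\Gamma\in A^{\dim V}(V\times V)$ act as zero on $A_0(V)$, with $V$ smooth projective. Then $\Gamma$ is supported on $D\times V$ for some divisor $D$ \cite{BS}.
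\item For a smooth projective surface $\Sigma$, Murre's projector $p$ defining $h^2(\Sigma)$ satisfies $p_\ast H^\ast(\Sigma)=H^2(\Sigma)$ and $p_\ast A_0(\Sigma)=A_0(\Sigma)_{AJ}$ \cite{Mur}.
\end{enumerate}

\subsection{GM fourfolds}\label{ss:gm}

A GM fourfold is a smooth fourfold $Y$ cut out by two hyperplanes and a quadric on the cone over $\Gr(2,5)$ in $\PP^{10}$. It avoids the vertex of the cone, and so it maps to $\Gr(2,5)$. Let $h\in A^1(Y)$ be the hyperplane class, and let $c\in A^2(Y)$ be the second Chern class of the tautological subbundle.

The intersection form is non-degenerate on the span of $1,h,h^2,c,h^3,h^4$. The orthogonal complement of this span in $H^\ast(Y)$ is the vanishing cohomology $H^4_{van}(Y)$, which has rank $22$ and $h^{3,1}=1$. The period map is dominant \cite{DIM}. Hence, for $Y$ very general, $H^4_{van}(Y)$ is an irreducible Hodge structure whose only endomorphisms are scalars.

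Let $\{e_i\}$ and $\{e_i^\vee\}$ be dual bases of the span of these six cycles, and put
\[ \pi:=\Delta_Y-\sum_i e_i\times e_i^\vee\ ,\ \ \ t(Y):=(Y,\pi)\ .\]
The projector $\pi$ is symmetric and acts as the identity on $A^\ast_{hom}(Y)$. Since $Y$ is Fano and $H^3(Y)=0$, we have $A^\ast_{hom}(Y)=A^3_{hom}(Y)$ by \cite{BS}.

Let $B\subset\bar B:=|\OO_{\PP^{10}}(1)|^2\times|\OO_{\PP^{10}}(2)|$ be the open set parametrizing GM fourfolds. Let $K=\C(B)$, and let $Y_K$ be the generic fibre of the universal family.

\begin{lemma}\label{spread}
Every endomorphism of $t(Y_K)$ is a rational multiple of $\pi$.
\end{lemma}

\begin{proof}
Let $G$ be the cone minus its vertex, which is a line bundle over $\Gr(2,5)$. Consider
\[ I=\{(x,y,b)\ \vert\ x,y\in Y_b\}\ \subset\ G\times G\times\bar B\ .\]
Linear and quadratic forms separate points. So $I$ is a fibre product of projective bundles over the diagonal of $G\times G$, and also over its complement. By the localization sequence, $A^4(Y_K\times Y_K)$ is spanned by $\Delta$ and by products $\alpha\times\beta$ of classes coming from $\Gr(2,5)$. In such a product, one factor has codimension at most $2$. That factor is a combination of $1,h,h^2,c$, and is killed by $\pi$. Hence $\pi\circ(\alpha\times\beta)\circ\pi=0$.
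\end{proof}

\subsection{Double EPW sextics}

The moduli space $\mathcal M$ of fourfolds of $K3^{[2]}$-type with a polarization of square $2$ is irreducible of dimension $20$. Smooth double EPW sextics form a dense open subset of it \cite{OG}, \cite{Deb}.

\begin{theorem}[Iliev--Manivel \cite{IM}, see also \cite{DK}]\label{im}
There is a dominant rational map $B\dashrightarrow\mathcal M$, $Y\mapsto X(Y)$. For $Y$ general, there is a cycle $\Gamma\in A^3(Y\times X(Y))$ such that
\[ \Gamma_\ast\colon\ H^{3,1}(Y)\to H^{2,0}(X(Y))\]
is non-zero.
\end{theorem}

In \cite{IM}, the variety of conics on $Y$ is shown to be generically a $\PP^1$-fibration over $X(Y)$, and the symplectic form is induced by the universal conic. One obtains $\Gamma$ by restricting the universal conic to a multisection.

\section{Zero-cycles on elliptic surfaces}\label{s:ell}

\begin{proposition}\label{ell}
Let $\Sigma$ be an elliptic surface. There is an integer $N$ such that
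\[ a_1\wedge\cdots\wedge a_N=0\ \ \ \hbox{for all}\ a_1,\ldots,a_N\in A_0(\Sigma)_{AJ}\ .\]
\end{proposition}

The proof occupies this section. We may replace $\Sigma$ by a generically finite cover. After a base change, we may thus assume that $\Sigma$ is birational to
\begin{equation}\label{leg} y^2=u(u+1)(u+\lambda(t))\ ,\ \ \ t\in C\ ,\end{equation}
where $C$ is a smooth projective curve of genus $g$ and $\lambda\in\C(C)\setminus\{0,1\}$.

If $\lambda$ is constant, then $\Sigma$ is birational to a product $E\times C$. The motive $h^1(E)\otimes h^1(C)$ is evenly finite-dimensional \cite{Kim}, and we are done. So we assume that $\lambda\colon C\to\PP^1$ has degree $d\ge1$.

The quotient of $\Sigma$ by $y\mapsto-y$ is ruled, so it has trivial Albanese kernel. Hence $A_0(\Sigma)_{AJ}\subset A_0(\Sigma)^-$. We will prove the vanishing for all $a_i\in A_0(\Sigma)^-$.

\subsection{Matrix polynomials}

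Put $J=\hbox{diag}(1,-1)$ and $z=s^2$. Let $\VV_N$ be the space of $2\times2$ matrices $L(s)$ of polynomials of degree at most $N$ such that
\[ L(-s)=J\,L(s)\,J\ ,\ \ \ \hbox{and}\ \ {}^t(1,1)\ \hbox{is an eigenvector of}\ L(1)\ .\]
The first condition says that the diagonal entries are even and the other two are odd. The second says that the two row sums of $L(1)$ agree. Thus $\VV_N$ is a vector space of dimension $2N+1$.

We have $\VV_N\cdot\VV_{N'}\subset\VV_{N+N'}$. The adjugate $\adj L=(\hbox{tr}\,L)\ide-L$ preserves $\VV_N$ and reverses products. The determinant of $L\in\VV_N$ is a polynomial in $z$ of degree at most $N$.

For $\lambda\in\C\setminus\{0,1\}$, define
\[ E_\lambda:=\{M\in\VV_1\ \vert\ \det M=\lambda-z\}=\left\{\begin{pmatrix}a&bs\\ b's&a'\end{pmatrix}\ \Big\vert\ aa'=\lambda,\ bb'=1,\ a+b=a'+b'\right\}\ .\]
With $u=a/b$, the last equation reads $b^2u(u+1)=u+\lambda$. Setting $y=bu(u+1)$ identifies $E_\lambda$ with the open set $y\ne0$ of the curve $y^2=u(u+1)(u+\lambda)$. Under this identification, $M\mapsto-M$ becomes $y\mapsto-y$. So a general point of (\ref{leg}) is a pair $(M,t)$ with $M\in E_{\lambda(t)}$.

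\begin{lemma}\label{unique}
Let $\lambda_1,\ldots,\lambda_N\in\C\setminus\{0,1\}$ be distinct, and let $M_i,M_i'\in E_{\lambda_i}$. If $M_1\cdots M_N=M_1'\cdots M_N'$, then $M_i'=\epsilon_iM_i$ with $\epsilon_i=\pm1$ and $\prod_i\epsilon_i=1$.
\end{lemma}

\begin{proof}
Let $s_0^2=\lambda_N$. The matrices $M_i(s_0)$ and $M_i'(s_0)$ are invertible for $i<N$. So $M_N(s_0)$ and $M_N'(s_0)$ have the same kernel. This kernel is spanned by ${}^t(s_0,-u)$, and $u$ determines a point of $E_{\lambda_N}$ up to sign. Cancel the last factor and repeat.
\end{proof}

The next lemma is the source of the sign.

\begin{lemma}\label{sign}
Let $\lambda,\mu\in\C\setminus\{0,1\}$ be distinct, and put
\[ T:=\{L\in\VV_2\ \vert\ \det L=(\lambda-z)(\mu-z)\}\ .\]
Then $T$ is irreducible. The two maps $(M,M')\mapsto MM'$ and $(M,M')\mapsto M'M$ are birational maps from $(E_\lambda\times E_\mu)/\pm1$ to $T$. For general $(M,M')$,
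\[ [M'M]-[-M'M]=-\bigl([MM']-[-MM']\bigr)\ \ \ \hbox{in}\ A_0(T)\ .\]
\end{lemma}

\begin{proof}
Write
\[ L=\begin{pmatrix}x_0+x_1z&bs\\ b's&x_0'+x_1'z\end{pmatrix}\ .\]
The equations of $T$ are
\[ x_0x_0'=\lambda\mu\ ,\ \ x_1x_1'=1\ ,\ \ bb'=x_0x_1'+x_1x_0'+\lambda+\mu\ ,\ \ b'-b=x_0+x_1-x_0'-x_1'\ .\]
Put $w=b+b'$. Then $T$ is the double cover of the $(x_0,x_1)$-torus given by
\[ w^2=\Bigl(x_0+x_1-\frac{\lambda\mu}{x_0}-\frac1{x_1}\Bigr)^2+4\Bigl(\frac{x_0}{x_1}+\frac{\lambda\mu\, x_1}{x_0}+\lambda+\mu\Bigr)\ .\]
By Lemma \ref{unique}, both maps in the statement are injective. Their source is birational to a Kummer $K3$ surface, so it is not rational. Hence the double cover $T$ is irreducible, and both maps are birational.

After multiplication by $x_0^2x_1^2$, the right-hand side is a polynomial of bidegree $(4,4)$. So the holomorphic $2$-form of the $K3$ model of $T$ is
\[ \omega=\frac{dx_0\wedge dx_1}{x_0\,x_1\,w}\ .\]
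The involution $\adj$ sends $(x_0,x_1,w)$ to $(\lambda\mu/x_0,\,1/x_1,\,-w)$, and so it sends $\omega$ to $-\omega$. The quotient $T/\adj$ has $p_g=q=0$ and is not of general type. By \cite{BKL}, its group of $0$-cycles is $\QQ$. Therefore $\adj$ acts as $-1$ on $0$-cycles of degree zero on $T$.

The involution $\adj$ also acts on the family of curves $E_\lambda$, and commutes with $M\mapsto -M$. It multiplies the holomorphic $1$-form by a sign $\epsilon$, which does not depend on $\lambda$ because the family is connected. So it acts as $\epsilon$ on $0$-cycles of degree zero, both on $E_\lambda$ and on $E_\mu$. In particular, $\adj\times\adj$ fixes the cycle $([M]-[-M])\times([M']-[-M'])$. Pushing forward to $T$, we obtain
\[ [\adj M\cdot\adj M']-[-\adj M\cdot\adj M']=[MM']-[-MM']\ .\]
Now apply $\adj$ to both sides, and use $\adj(\adj M\cdot\adj M')=M'M$.
\end{proof}

\subsection{The variety of products}

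Fix an even integer $N=2k$ with
\[ N\ge 2g\ \ \ \hbox{and}\ \ \ N-g\ge\max(d,2)\ .\]
Let $K_N$ be the quotient of $\Sigma^N$ by the group that changes an even number of the signs of the $M_i$. Changing one sign defines an involution $\iota$ of $K_N$. Define
\[ \Phi\colon\ K_N\dashrightarrow\VV_N\times\sym^NC\ ,\ \ \ \bigl((M_i,t_i)\bigr)_i\ \mapsto\ \Bigl(M_1\cdots M_N,\ \sum_i t_i\Bigr)\ ,\]
and let $W_N$ be the closure of the image. By Lemma \ref{unique}, $\Phi$ is generically finite, so $\dim W_N=2N$. The involution $\iota$ descends to $W_N$ as $(L,D)\mapsto(-L,D)$.

\begin{lemma}\label{fano}
We have $A_0(W_N)^-=0$.
\end{lemma}

\begin{proof}
Write an element of $\VV_N$ as
\[ L=\begin{pmatrix}P(z)&sQ(z)\\ sF(z)&G(z)\end{pmatrix}\ ,\ \ \ \deg P,\deg G\le k\ ,\ \ \deg Q,\deg F\le k-1\ .\]
At a general point $(L,D)$ of $W_N$, with $D=\sum t_i$, we have
\begin{equation}\label{det} PG-zQF=q_D(z):=\prod_i\bigl(z-\lambda(t_i)\bigr)\ .\end{equation}

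\smallskip
\noindent{\it Step 1: the map $W_N\to\C^{2k+1}$, $(L,D)\mapsto(P,Q)$, is dominant.}
The matrix $L$ determines $D$ up to finitely many choices. So the image of $W_N$ in $\VV_N$ has dimension $2N$. It lies in the hypersurface on which the coefficients of $z^k$ in $P$ and $G$ have product $1$. That hypersurface is irreducible of dimension $2N$, and it dominates the space of pairs $(P,Q)$.

\smallskip
\noindent{\it Step 2: the equation of $W_N$.}
Let $(P,Q)$ be general. Let $\alpha_1,\ldots,\alpha_k$ be the roots of $P$, and put $m=P(1)+Q(1)$. By (\ref{det}),
\[ F(\alpha_j)=-\frac{q_D(\alpha_j)}{\alpha_jQ(\alpha_j)}\ .\]
So $(P,Q,D)$ determines $F$, and then $G$.

The eigenvector condition is $F(1)+G(1)=m$. Together with (\ref{det}), it gives $q_D(1)=m\,(P(1)-F(1))$. On the other hand, partial fractions give
\[ \frac{F(1)}{P(1)}=\sum_j\frac{F(\alpha_j)}{P'(\alpha_j)(1-\alpha_j)}\ .\]
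Combining these equations yields $e_{P,Q}(q_D)=0$. Here $e_{P,Q}$ is the linear form on polynomials of degree at most $N$ defined by
\[ e_{P,Q}(q)=\sum_{j=1}^kw_j\,q(\alpha_j)+w_0\,q(1)-\ell(q)\ ,\]
where $\ell(q)$ is the coefficient of $z^N$ in $q$, and
\[ w_j=\frac1{\alpha_j(\alpha_j-1)P'(\alpha_j)Q(\alpha_j)}\ \ (1\le j\le k)\ ,\ \ \ \ w_0=\frac1{mP(1)}\ .\]
The map $D\mapsto[q_D]$ extends to the finite morphism $\lambda_\ast\colon\sym^NC\to\sym^N\PP^1=\PP^N$. Comparing dimensions, we see that $W_N$ is birational to a component of the hypersurface
\[ \mathcal H:=\{(P,Q,D)\ \vert\ e_{P,Q}(\lambda_\ast D)=0\}\ ,\]
and by Step 1 this component dominates $\C^{2k+1}$.

\smallskip
\noindent{\it Step 3: the hyperplane $e_{P,Q}=0$ is general in $\PP^N$.}
The $\alpha_j$ can be prescribed through $P$, and then $w_1,\ldots,w_k$ can be prescribed through $Q$ by interpolation. Replacing $(P,Q)$ by $(\kappa P,\kappa^{-1}Q)$ keeps these values, and changes $1/w_0$ into $\kappa^2P(1)^2+P(1)Q(1)$. So the scalar multiples of the $e_{P,Q}$ are dense in the set of all forms
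\[ q\ \mapsto\ \sum_{j=1}^kw_j\,q(\alpha_j)+w_0\,q(1)+w_\infty\,\ell(q)\ ,\]
with arbitrary $\alpha_j$ and arbitrary weights.

At a general point, the differential of this parametrization has in its image the forms $q(\alpha_j)$, $q'(\alpha_j)$ and $\ell(q)$. A polynomial killed by all of these has degree less than $2k$ and has $k$ double roots, so it is zero. Hence the parametrization is dominant.

\smallskip
\noindent{\it Step 4: conclusion.}
By Step 3 and Bertini's theorem, the general fibre of $\mathcal H\to\C^{2k+1}$ is a smooth irreducible divisor in $\sym^NC$. So $\mathcal H$ has a single dominating component, and this component is birational to $W_N$.

The fibres of $\sym^NC\to\pic^NC$ are projective spaces $\PP^{N-g}$. On each of them, $\lambda_\ast$ pulls $\OO(1)$ back to $\OO(d)$, because the divisors meeting a general fibre of $\lambda$ form $d$ hyperplanes. Therefore the general fibre of
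\[ W_N\dashrightarrow\C^{2k+1}\times\pic^NC\]
is birational to a smooth hypersurface of degree $d$ in $\PP^{N-g}$. By our choice of $N$, this hypersurface is Fano, hence rationally connected.

By Subsection \ref{ss:zero}(2), $A_0(W_N)$ injects into $A_0(\pic^NC)$. The map $W_N\to\pic^NC$ is $\iota$-invariant, so $\iota$ acts trivially on $A_0(W_N)$.
\end{proof}

The group $\Sy_N$ acts on $K_N$ by permuting the factors, and this action commutes with $\iota$.

\begin{lemma}\label{pullpush}
On $A_0(K_N)^-$, we have $\Phi^\ast\Phi_\ast=\sum_{\tau\in\Sy_N}\sgn(\tau)\,\tau_\ast$.
\end{lemma}

\begin{proof}
Let $\tau_i$ be the transposition $(i,i+1)$. We define a birational automorphism $r_i$ of $K_N$ as follows. It exchanges $t_i$ and $t_{i+1}$. It replaces $(M_i,M_{i+1})$ by the pair
\[ (\wt M_{i+1},\wt M_i)\in E_{\lambda(t_{i+1})}\times E_{\lambda(t_i)}\ \ \ \hbox{with}\ \ \ \wt M_{i+1}\wt M_i=M_iM_{i+1}\ .\]
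By Lemma \ref{sign}, this pair exists at a general point and is unique up to a common sign. The map $r_i$ commutes with $\iota$, and $\Phi\circ r_i=\Phi$.

Let $x\in K_N$ be general. The points $r_ix$, $\tau_ix$, $\iota r_ix$ and $\iota\tau_ix$ differ only in the matrices at positions $i$ and $i+1$. So they lie on the image of a single surface $(E_{\lambda(t_{i+1})}\times E_{\lambda(t_i)})/\pm1$. Identify this surface birationally with $T$ by taking the product. Then $r_ix$ corresponds to $M_iM_{i+1}$, and $\tau_ix$ corresponds to $M_{i+1}M_i$. Lemma \ref{sign} gives
\[ [r_ix]-[\iota r_ix]=-\bigl([\tau_ix]-[\iota\tau_ix]\bigr)\ \ \ \hbox{in}\ A_0(K_N)\ .\]
The cycles $[x]-[\iota x]$ generate $A_0(K_N)^-$. Hence $(r_i)_\ast=-(\tau_i)_\ast$ on this group.

By Lemma \ref{unique}, the fibre $\Phi^{-1}(\Phi(x))$ contains at most one point for each ordering of $t_1,\ldots,t_N$. For each $\tau\in\Sy_N$, choose a word in the $\tau_i$ that represents $\tau$, and let $r_\tau$ be the same word in the $r_i$. The points $r_\tau x$ lie in the fibre and realize all orderings, so they make up the whole fibre. Thus $\Phi^\ast\Phi_\ast=\sum_\tau(r_\tau)_\ast$. On $A_0(K_N)^-$ we have $(r_\tau)_\ast=\sgn(\tau)\,\tau_\ast$, which proves the lemma.
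\end{proof}

\begin{proof}[Proof of Proposition \ref{ell}]
Let $a_1,\ldots,a_N\in A_0(\Sigma)^-$, and let $\rho\colon\Sigma^N\dashrightarrow K_N$ be the quotient map. The cycle $\rho_\ast(a_1\times\cdots\times a_N)$ lies in $A_0(K_N)^-$. It is killed by $\Phi_\ast$, by Lemma \ref{fano}. Lemma \ref{pullpush} then gives
\[ \rho_\ast(a_1\wedge\cdots\wedge a_N)=0\ .\]
The cycle $a_1\wedge\cdots\wedge a_N$ is invariant under even sign changes, and $\rho_\ast$ is injective on invariant cycles. So it is zero.
\end{proof}

\section{Elliptic curves on double EPW sextics}\label{s:epw}

\begin{proposition}\label{curves}
There is a non-empty subset $U\subset\mathcal M$, open in the Euclidean topology, with the following property. For every $X\in U$, there are an elliptic surface $\Sigma$ and a morphism $\varphi\colon\Sigma\to X$ with $\varphi^\ast\omega_X\ne0$, where $\omega_X$ is the symplectic form.
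\end{proposition}

\begin{proof}
We construct a curve in a Hilbert square and then deform it.

\smallskip
\noindent{\it Step 1: the curve.}
Let $S\to\PP^2$ be a double cover branched along a smooth sextic, and let $H$ be the pull-back of the class of a line. The preimage of a general tangent line to the sextic has one node and no other singularity. Its normalization $\nu\colon E'\to S$ is an immersion of a curve of genus one.

Choose a translation $\eta$ of $E'$ of order two that does not exchange the two points above the node. This excludes at most one of the three choices. Then $\nu(x)\ne\nu(x+\eta)$ for all $x$, and we obtain an immersion
\[ f\colon\ E:=E'/\eta\ \to\ X_0:=S^{[2]}\ ,\ \ \ x\mapsto\{\nu(x),\nu(x+\eta)\}\ .\]

The curve $f(E)$ avoids the exceptional divisor, and it has degree $H\cdot\alpha$ against any $\alpha\in H^2(S)\subset H^2(X_0)$. So $f_\ast[E]$ is dual to $H$ under the Beauville--Bogomolov form. The square of $H$ is $2$.

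\smallskip
\noindent{\it Step 2: the normal bundle.}
Let $\varpi\colon E'\to E$ be the quotient map. Then $\varpi_\ast\OO_{E'}=\OO_E\oplus\xi$, with $\xi$ non-trivial of order two, and $f^\ast T_{X_0}=\varpi_\ast\nu^\ast T_S$. The bundle $\nu^\ast T_S$ is an extension of $\OO_{E'}$ by $\OO_{E'}$. So $f^\ast T_{X_0}$ is semistable of degree zero, with Jordan--H\"older factors $\OO_E,\OO_E,\xi,\xi$.

Contraction with the symplectic form gives an exact sequence
\begin{equation}\label{normal} 0\to T_E^\perp/T_E\to N_f\to\Omega_E\to0\ .\end{equation}
Semistable bundles of degree zero form an abelian category, and both $T_E$ and $\Omega_E$ are trivial. So $T_E^\perp/T_E$ has Jordan--H\"older factors $\xi,\xi$, and it has no cohomology. Hence $h^0(N_f)=h^1(N_f)=1$.

\smallskip
\noindent{\it Step 3: deformation.}
The Kuranishi space $\Def(X_0)$ is smooth of dimension $21$. Let $\mathcal D\to\Def(X_0)$ be the germ parametrizing deformations of $f$ in which both source and target vary. Every component of $\mathcal D$ has dimension at least
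\[ 21+h^0(N_f)-h^1(N_f)=21\ .\]
The class of the curve stays algebraic along $\mathcal D$. So $\mathcal D$ maps into the Hodge locus $\Def(X_0,H)$, which is smooth of dimension $20$. The central fibre has dimension at most $h^0(N_f)=1$. It follows that near $f$ the map $\mathcal D\to\Def(X_0,H)$ is open, with fibres of dimension one.

A very general fourfold in $\Def(X_0,H)$ has Picard group generated by a class of square $2$. It is therefore projective and belongs to $\mathcal M$. We obtain a non-empty open set $U\subset\mathcal M$ such that each $X\in U$ carries a one-dimensional family of deformations of $f$. Since $X$ is projective, this family lies in an algebraic curve in the space of stable maps to $X$. Take a finite cover of this curve that carries a universal family, and let $\varphi\colon\Sigma\to X$ be a smooth projective model of that family.

\smallskip
\noindent{\it Step 4: the symplectic form.}
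For a deformation $f_1\colon E_1\to X$ close to $f$, the kernel in (\ref{normal}) still has no cohomology, by semicontinuity. So $H^0(N_{f_1})\to H^0(\Omega_{E_1})$ is an isomorphism. At a general point, our family defines a non-zero section $v\in H^0(N_{f_1})$. The $1$-form $\omega_X(v,\cdot\,)$ on $E_1$ is then non-zero, which means that $\varphi^\ast\omega_X\ne0$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{im}, we can choose a very general GM fourfold $Y$ with $X(Y)\in U$. Let $\varphi\colon\Sigma\to X(Y)$ be as in Proposition \ref{curves}, and let $p$ be Murre's projector defining $h^2(\Sigma)$. Put
\[ \alpha:=\varphi^\ast\circ\Gamma\circ\pi\ \in A^3(Y\times\Sigma)\ ,\ \ \ \ \varepsilon:={}^t\alpha\circ p\circ\alpha\ \in\ \hbox{End}(t(Y))\ .\]

The map $\alpha_\ast\colon H^4_{van}(Y)\to H^2(\Sigma)$ is non-zero on $H^{3,1}(Y)$. Its source is irreducible, so it is injective and its image is orthogonal to all divisor classes. The intersection form is non-degenerate on this image, by the Hodge--Riemann relations. So $\varepsilon$ acts on $H^4_{van}(Y)$ as a non-zero endomorphism of Hodge structures, that is, as a non-zero scalar. In particular,
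\begin{equation}\label{trace} \deg(\varepsilon\cdot\Delta_Y)\ne0\ .\end{equation}

There is an isomorphism of fields $\C\cong\bar K$ that identifies $Y$ with the geometric generic fibre $Y_{\bar K}$ \cite[Lemma 2.1]{Vial}. So we may regard $\Sigma$, $p$, $\alpha$ and $\varepsilon$ as defined over $\bar K$, and hence over a finite Galois extension of $K$.

The sum of the Galois conjugates of $\varepsilon$ is an endomorphism of $t(Y_K)$. By Lemma \ref{spread}, it is a multiple of $\pi$. All conjugates have the same intersection number (\ref{trace}), so this multiple is non-zero.

Let $\Sigma_1,\ldots,\Sigma_r$ be the conjugates of $\Sigma$, and let $\Sigma'$ be their disjoint union. Let $p'$ and $\alpha'$ be given by the conjugates of $p$ and $\alpha$. We have shown that
\begin{equation}\label{factor} \pi=\beta'\circ p'\circ\alpha'\ \ \ \hbox{in}\ A^4(Y_{\bar K}\times Y_{\bar K})\ ,\end{equation}
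where $\beta'$ is a rational multiple of ${}^t\alpha'$. Thus $t(Y_{\bar K})$ is a direct summand of $\bigoplus_jh^2(\Sigma_j)(-1)$. Every very general fibre is identified with $Y_{\bar K}$ by some field isomorphism, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first work over $\bar K\cong\C$. Let $N_j$ be the integer that Proposition \ref{ell} gives for $\Sigma_j$, and put $N=\sum_jN_j$. Among $N$ cycles, each lying on one of the $\Sigma_j$, at least $N_j$ lie on $\Sigma_j$ for some $j$. Hence the projector $\wedge^Np'$ acts as zero on $A_0((\Sigma')^N)$.

By Subsection \ref{ss:zero}(3), we can write $\wedge^Np'=\Theta\circ i^\ast$. Here $i\colon\wt D\to(\Sigma')^N$ is a resolution of a divisor, and $\Theta$ is a correspondence. From (\ref{factor}) we obtain
\[ \gamma_N=(\beta')^{\times N}\circ\Theta\circ\bigl(i^\ast\circ(\alpha')^{\times N}\bigr)\ .\]
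The cycle $i^\ast\circ(\alpha')^{\times N}\in A^{3N}(Y^N\times\wt D)$ has dimension
\[ 4N+(2N-1)-3N=3N-1\ .\]
Let $Z\subset Y^N$ be the projection of its support. Then $Z$ has codimension at least $N+1$, and $\gamma_N$ is supported on $Z\times Y^N$.

Replace $Z$ by the union of its Galois conjugates and take traces. The support statement then holds over $K$, and so it holds in the family over a dense open set $B^\circ\subset B$. For an arbitrary $b\in B$, choose a smooth curve in $B$ that passes through $b$ and meets $B^\circ$. Take the closure of the generic fibre of $Z$ over this curve. Its fibre at $b$ still has dimension at most $3N-1$. Specialization of cycles \cite[Section 20.3]{F} gives the support statement for $Y_b$.

Finally, a correspondence supported on $Z\times Y^N$ acts on $A^{3N}(Y^N)$ through $A^{3N}(\wt Z)=0$, where $\wt Z$ is a resolution of $Z$. For $a_i\in A^3_{hom}(Y)$, this gives
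\[ a_1\wedge\cdots\wedge a_N=N!\ (\gamma_N)_\ast(a_1\times\cdots\times a_N)=0\ .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $V:=A^3_{hom}(Y)$. Write $E_x$ for the object corresponding to $x\in X$, and fix a point $x_0\in X$. Since $A^\ast_{hom}(Y)=V$, we have
\[ a_x:=\hbox{ch}(E_x)-\hbox{ch}(E_{x_0})\ \in V\ .\]

Let $\rho\colon P\to X$ be a Severi--Brauer variety over which there is a universal object $\mathcal E$. We use Markman's formula for the diagonal \cite{Mar}, in the Chow-theoretic form of \cite{MZ} and \cite{Bul}. Its proof uses only that the objects are stable of the same class in a category whose Serre functor is $[2]$. It gives
\[ \rho^\ast[x]=c_{2n}\bigl(-R\hbox{Hom}_Y(E_x,\mathcal E)\bigr)\ \ \ \hbox{in}\ A^{2n}(P)\ .\]

By Grothendieck--Riemann--Roch, the Chern character of $R\hbox{Hom}_Y(E_x,\mathcal E)$ is a fixed class plus the image of $a_x$ under a fixed correspondence. The class $c_{2n}$ is a polynomial of degree at most $2n$ in the components of the Chern character. Multiply by the top power of the relative anticanonical class of $\rho$, and push forward to $X$. We obtain correspondences $\Theta_k$ from $Y^k$ to $X$, independent of $x$, with
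\[ [x]=\sum_{k=0}^{2n}(\Theta_k)_\ast(a_x^{\times k})\ .\]
So the $\Theta_k$ induce a surjection $\bigoplus_{k\le2n}V^{\otimes k}\to A_0(X)$.

By multilinearity, we may assume that each $z_i$ comes from one of the $V^{\otimes k}$. By the choice of $M$, for some $k$ there are $m>(N-1)^k$ of the $z_i$ that come from $V^{\otimes k}$. It therefore suffices to show that the exterior product map $V^{\otimes km}\to A^\ast(Y^{km})$ kills $\wedge^m(V^{\otimes k})$. For $k=0$ this is clear.

For $k\ge1$, let $\theta\in\QQ[\Sy_{km}]$ be the element that antisymmetrizes the $m$ blocks of length $k$. It acts as zero on $(\QQ^{N-1})^{\otimes km}$, because $m>(N-1)^k$. By Schur--Weyl duality, $\theta$ lies in the two-sided ideal generated by the antisymmetrizer on $N$ letters. By Theorem \ref{main2}, this ideal maps $V^{\otimes km}$ into the kernel of the exterior product map.
\end{proof}

\section{Some consequences}

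\subsection{Specialization}

We use the following fact \cite[Lemma 3.2]{Vo}. A relative cycle in a smooth projective family over an irreducible base that vanishes on the very general fibre vanishes on every fibre.

\begin{proof}[Proof of Corollary \ref{cor1}]
A very general double EPW sextic is a moduli space of stable objects in $\mathcal Ku(Y)$ for some GM fourfold $Y$ \cite{PPZ}. So Theorem \ref{main3} applies to it, with a fixed $M$.

Let $\mathcal X\to B'$ be a smooth projective family over an irreducible base that dominates $\mathcal M$ and contains the given fourfold. Apply the fact above to the cycles $[x_1]\wedge\cdots\wedge[x_M]$, which are parametrized by the $M$-th fibre power of $\mathcal X$ over $B'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
If $h(\Sigma_j)$ is finite-dimensional, then $h^2(\Sigma_j)$ is evenly finite-dimensional \cite{Kim}. By Theorem \ref{main1}, the same holds for $t(Y)$ when $Y$ is very general. Since $t(Y)$ has rank $22$, this means $\gamma_{23}=0$. That identity specializes to every GM fourfold.
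\end{proof}

\subsection{Cycles of higher dimension}

\begin{corollary}
Let $Y$ be a GM fourfold, let $N$ be as in Theorem \ref{main2}, and let $m\ge1$. Then $\gamma_{mN}$ acts as zero on $A_j(Y^{mN})$ for all $j<m(N+1)$.
\end{corollary}

\begin{proof}
We have $\gamma_{mN}=\gamma_{mN}\circ\gamma_N^{\times m}$. So $\gamma_{mN}$ is supported on $Z^m\times Y^{mN}$, and $Z^m$ has codimension at least $m(N+1)$.
\end{proof}

\begin{remark}
Two things are left open. The first is Kimura's conjecture $\gamma_{23}=0$ itself: the argument of Section \ref{s:ell} is birational, and so it only sees $0$-cycles. The second is the value of $N$. Since $h^{3,1}(Y)=1$, the philosophy of \cite{V96} predicts that Theorem \ref{main2} holds with $N=2$. Our $N$ is much larger, because it depends on the whole of the surfaces $\Sigma_j$ and not only on the summand $t(Y)$.
\end{remark}

\end{document}
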